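\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ON}{\mathcal{O}_N}

\begin{document}
\title{Classification of rogue waves in the generalized derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All localized rogue waves of the generalized derivative nonlinear Schr\"odinger (GDNLS) equations are determined, on every nonzero plane-wave background. It is assumed only that the amplitude, wavenumber and frequency of a smooth solution return to their background values at infinity, with vanishing amplitude gradient, and that its excess energy tends to zero at large times. Neither rationality nor a decay rate is assumed. On a modulationally unstable background, these solutions are exactly the rational ones of Yang, Chen and Yang. On a strictly stable background, only the plane wave occurs. On the marginal background, where no modulation grows and rogue waves were thought to be absent, there are rogue waves of every order, and all of them are given by rectangular Schur determinants. It is also proved that rogue waves of order $N$ are nonsingular and never exceed $2N+1$ times the background amplitude, and that exactly one of them, up to translation and phase, reaches this value.
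\end{abstract}

\maketitle

\section{Introduction}
A rogue wave grows out of a uniform wave train, stays large for a short time, and decays back to that wave train. Its prototype is the rational solution of the nonlinear Schr\"odinger (NLS) equation found by Peregrine \cite{Peregrine}, which has analogues of every order \cite{OY}. Such waves are commonly held to exist exactly when the background is unstable to long modulations \cite{Baronio}.

This paper concerns the generalized derivative nonlinear Schr\"odinger (GDNLS) equations \cite{Kundu,CC}, in the normalized form
\begin{equation}\label{GDNLS}
\ii u_t+u_{xx}+2\ii\gamma|u|^2u_x+2\ii(\gamma-1)u^2u_x^*+(\gamma-1)(\gamma-2)|u|^4u=0,\qquad \gamma\in\mathbb{R}.
\end{equation}
The values $\gamma=2,1,0$ give the Kaup-Newell, Chen-Lee-Liu and Gerdjikov-Ivanov equations.

Rogue waves of these equations were first obtained by Darboux transformation \cite{XHW,GLL,Chen2019}. Yang, Chen and Yang \cite{YCY} then gave one determinant formula for all $\gamma$, all orders $N$ and all unstable backgrounds. They computed the central amplitude $2N+1$ of the symmetric wave for $N\le 6$ and conjectured it for all $N$. Later work described the patterns of these waves at large parameter values \cite{YY}, multi-component versions \cite{LinLing}, and periodic backgrounds \cite{CP}. All of these works study explicitly constructed solutions. To our knowledge, it has not been shown that a rogue wave of (\ref{GDNLS}) must be rational, that the family of \cite{YCY} is complete, or on which backgrounds rogue waves can exist.

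We answer these three questions for solutions that leave no radiation behind. The family of \cite{YCY} is complete on unstable backgrounds, and strictly stable backgrounds carry no rogue waves. The marginal background between them carries a second hierarchy, so instability is not necessary for rogue waves. We also prove the amplitude conjecture, together with the matching upper bound for all parameters and the uniqueness of the maximizer.

Several ingredients have earlier sources. Rational solutions generated from the zero seed by degenerate Darboux transformations were constructed in \cite{GLL}, and the first member of the marginal hierarchy is displayed in \cite{YCY}, where it is taken to be an algebraic soliton. We therefore do not claim the marginal solutions as new solutions; our contribution is their localization and completeness. Our use of a sum rule for square-integrable potentials follows an idea of Deift and Killip \cite{DK}. Describing eigenfunctions by linear conditions at cusps of a rational curve is standard in KP theory \cite{SW}. Sharp amplitude bounds for finite-gap solutions are given in \cite{BT,Wright}, and ours rests on the classical proof of Bernstein's inequality.

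\section{Preliminaries}\label{sec:pre}
After a scaling, every nonzero plane wave of (\ref{GDNLS}) is a constant phase times
\begin{equation}\label{u0}
u_0=e^{\ii(1-\gamma-\alpha)x-\ii[\alpha^2+2(\gamma-2)\alpha+1-\gamma]t},\qquad \alpha\in\mathbb{R}.
\end{equation}
Its small modulations $e^{\ii K(x+ct)}$ have $c=2(\alpha-1)\pm\sqrt{K^2-4\alpha}$, so some of them grow if and only if $\alpha>0$. We call a smooth solution $u$ on $\mathbb{R}^2$ \emph{localized} on $u_0$ if
\begin{eqnarray}
&&|u|\to1\quad\mbox{and}\quad \nabla_{x,t}(u/u_0)\to0\qquad\mbox{as } x^2+t^2\to\infty, \label{A}\\
&&\En(t)\equiv\int_{-\infty}^\infty\left[|\partial_x(u/u_0)|^2+(|u|^2-1)^2\right]dx\to0\qquad\mbox{as } |t|\to\infty. \label{B}
\end{eqnarray}
Both conditions hold for every smooth orbit that is homoclinic to $u_0$ in $H^3$. They also hold whenever $u/u_0-1$ and its gradient are $O((|x|+|t|)^{-\beta})$ with $\beta>1/2$.

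Let $v$ solve the Kaup-Newell equation
\begin{equation}\label{KN}
\ii v_t+v_{xx}+2\ii(|v|^2v)_x=0,
\end{equation}
and define $M$ by $M_x=|v|^2$ and $M_t=-2\,\im(v^*v_x)-3|v|^4$. Then $u=ve^{\ii(2-\gamma)M}$ solves (\ref{GDNLS}) \cite{Kundu,YCY}. This transformation is invertible up to a constant phase, and it preserves $\alpha$, (\ref{A}) and (\ref{B}). If $v=v_0f^*g/f^2$, where $v_0$ is (\ref{u0}) with $\gamma=2$, and if $M=x+(2\alpha-1)t+2\arg f$, then
\begin{equation}\label{uform}
u=u_0\,\frac{(f^*)^{\gamma-1}g}{f^{\gamma}}.
\end{equation}
Powers here are defined through a continuous branch of $\arg f$. It is thus enough to study (\ref{KN}).

Equation (\ref{KN}) is the compatibility condition of the Lax pair \cite{KN}
\begin{equation}\label{Lax}
\psi_x=U\psi,\quad \psi_t=V\psi,\qquad
U=-\frac{\ii}{2}z\sigma_3+\lambda Q,\quad V=(z-2|v|^2)U+\ii\lambda\sigma_3Q_x,\quad
Q=\begin{pmatrix}0&v\\-v^*&0\end{pmatrix},
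\end{equation}
where $z=\lambda^2$ and $\sigma_3=\mathrm{diag}(1,-1)$. When $v=v_0$, removing the phase of $v_0$ by a diagonal gauge turns $(U,V)$ into $(U_0,cU_0)$, with
\begin{equation}\label{U0}
U_0=-\frac{\ii}{2}(z-\kappa_0)\sigma_3+\lambda J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \kappa_0=1+\alpha,\qquad c=z+\alpha-1.
\end{equation}
The eigenvalues of $U_0$ are $\pm k$, where
\begin{equation}\label{k}
k^2=-\tfrac14\left[(z+1-\alpha)^2+4\alpha\right].
\end{equation}

Schur polynomials are defined by $\sum_jS_j(\mathbf{y})\omega^j=\exp\sum_{r\ge1}y_r\omega^r$, with $S_j=0$ for $j<0$. For an analytic function $F$ we write $\bar F(\zeta)=F(\zeta^*)^*$. The letter $C$ denotes nonzero constants that may change from line to line.

\section{The complete set of rogue waves}\label{sec:results}
We first specify two families of solutions, each indexed by an order $N\ge0$. Order zero is the plane wave.

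\emph{The family for $\alpha>0$.} Put $p=\sqrt\alpha\,e^{s}$, $q=\sqrt\alpha\,e^{s'}$ and
\begin{equation}\label{xi}
\xi(s)=p\,[x+2(\alpha-1)t]+\ii p^2t+\tfrac12\ln(p+\ii)+a_1s+a_3s^3+\dots+a_{2N-1}s^{2N-1},
\end{equation}
with complex constants $a_r$. Writing $[\,\cdot\,]$ for a Taylor coefficient, let
\begin{equation}\label{tau}
\tau(\zeta)=\det_{1\le i,j\le N}\left([s^{2i-1}s'^{\,2j-1}]\,
\frac{(\alpha-\ii q)(\zeta-p)}{(p+q)(\zeta+q)}\,e^{\xi(s)+\bar\xi(s')}\right),\qquad
f=\tau(\ii\alpha),\quad g=\tau(0).
\end{equation}
Then $f^*=\tau(\infty)$. The functions $f$ and $g$ are $\tau_{0,0}$ and $\tau_{-1,1}$ of Theorem 3 in \cite{YCY}, and the $a_r$ are the parameters of Theorem 1 there. So (\ref{uform}) is the solution of \cite{YCY}, up to a constant phase.

\emph{The family for $\alpha=0$.} Put $X=x-2t$, take real constants $b_1,\dots,b_{2N}$, and let
\begin{equation}\label{marg}
f=\det_{0\le i,j\le N}S_{N+i-j}(\mathbf{y}^+),\quad
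g=\det_{0\le i,j\le N}S_{N+i-j}(\mathbf{y}^-),\qquad
y_r^\pm=-\ii\left(X\delta_{r1}+t\,\delta_{r2}+b_r\right)\pm\frac1{2r}.
\end{equation}

Our main result is the following.
\begin{quote}
\textbf{Theorem 1.} \emph{Let $u$ be a solution of (\ref{GDNLS}) that is localized on $u_0$. Up to a constant phase:}

(a) \emph{if $\alpha>0$, then $u$ is given by (\ref{uform}) and (\ref{tau}) for some $N$ and $a_r$;}

(b) \emph{if $\alpha=0$, then $u$ is given by (\ref{uform}) and (\ref{marg}) for some $N$ and $b_r$;}

(c) \emph{if $\alpha<0$, then $u=u_0$.}
\end{quote}

\textbf{Note 1.} When $\alpha\ne1$, the proof uses (\ref{B}) only in the weaker form $\liminf_{t\to+\infty}\En(t)=0$.

The converse also holds, so the list in Theorem 1 is exact.
\begin{quote}
\textbf{Theorem 2.} \emph{In both families, for all $N$ and all parameter values, $f$ has no real zeros and (\ref{uform}) is a localized solution of (\ref{GDNLS}). For $\alpha=0$, both $|u|-1$ and $\nabla(u/u_0)$ are $O\big((|x-2t|+|t|^{1/2})^{-1}\big)$.}
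\end{quote}

The last theorem determines how high these waves can be.
\begin{quote}
\textbf{Theorem 3.} \emph{For all $\alpha\ge0$, a solution of order $N$ satisfies $|u(x,t)|\le2N+1$. Equality holds at $(0,0)$ if and only if all its parameters $a_r$, or $b_r$, are zero.}
\end{quote}

\textbf{Note 2.} A translation of $(x,t)$ only shifts the parameters. Hence at each order the maximizer is unique up to translation and phase.

Theorems 2 and 3 are proved in Sec.~\ref{sec:families}, and Theorem 1 in Secs.~\ref{sec:rational} and \ref{sec:identify}.

\section{Dynamics of rogue waves on the marginal background}\label{sec:dyn}
For $\alpha=0$, $N=1$ and $b_r=0$, the Chen-Lee-Liu solution is
\begin{equation}\label{first}
u=1-\frac{1+2\ii X}{X^2+\frac14+\ii(X-2t)}.
\end{equation}
Its modulus is the $\alpha\to0$ limit found in Sec.~IV of \cite{YCY}, from which the absence of rogue waves at $\alpha=0$ was inferred. However, (\ref{first}) is not a travelling wave. It has amplitude $3$ at the origin, while along $X=\nu\sqrt t$ with $t\to+\infty$,
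\begin{equation*}
|u|^2=1+\frac{8\nu}{\nu^4+4}\,t^{-1/2}+O(t^{-1}).
\end{equation*}
The peak thus splits into a hump and a dip, which separate like $t^{1/2}$ and fade like $t^{-1/2}$.

The phase depends on $\gamma$ in an essential way. Give $X$ weight one and $t$ weight two, and put $m=N(N+1)>0$. Both polynomials in (\ref{marg}) have the same part of top weight,
\begin{equation}\label{H}
H(X,t)=\det_{0\le i,j\le N}S_{N+i-j}(-\ii X,-\ii t,0,0,\dots),
\end{equation}
which is a generalized Hermite polynomial \cite{Clarkson}. We show below that $H$ has no real zero other than the origin. By the character expansion of Schur functions \cite{Macdonald}, its coefficient of $X^{m-2}t$ is an imaginary multiple of its coefficient of $X^m$. The multiple is proportional to the content sum of an $(N+1)\times N$ rectangle, and so is not zero. Hence $\arg f$ has different limits along different parabolas $X=\nu\sqrt t$.

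Since $u/u_0=(g/f)e^{-2\ii(\gamma-1)\arg f}$, the ratio $u/u_0$ has a limit at infinity if and only if $\gamma=1$. If convergence of the phase is added to the definition of a rogue wave, then marginal rogue waves exist for the Chen-Lee-Liu equation and for no other member of (\ref{GDNLS}).

\section{Derivation of the properties of the two families}\label{sec:families}
Each family is governed by a finite linear problem with a positivity identity. The same linear problems will reappear in the proof of Theorem 1.

\subsection{The unstable background}
For $\alpha>0$, the curve (\ref{k}) is parameterized by
\begin{equation}\label{unif}
z=\alpha-1+\ii\left(\zeta+\frac\alpha\zeta\right)=\frac{\ii(\zeta-\ii\alpha)(\zeta+\ii)}{\zeta},\qquad k=\frac12\left(\zeta-\frac\alpha\zeta\right).
\end{equation}
The map $\zeta\to\alpha/\zeta$ exchanges its sheets, and acts as $s\to-s$ when $\zeta=\pm p$. The branch points $\zeta=\pm\sqrt\alpha$ lie over $z_\pm=(\sqrt\alpha\pm\ii)^2$. Let $\ON$ be the ring of power series in $s$ that lack the terms $s,s^3,\dots,s^{2N-1}$.

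\begin{quote}
\textbf{Lemma 1.} \emph{At every real $(x,t)$ we have $f\ne0$. The rational functions $\chi(\zeta)$ whose only pole on the sphere is $-\sqrt\alpha$ and which satisfy}
\begin{equation}\label{cond}
e^{\xi}\chi(p)\in\ON,\qquad s^{2N}(p-\ii)\,e^{-\bar\xi}\chi(-p)\in\ON
\end{equation}
\emph{are the multiples of $\tau(\zeta)$. For them, $F(\zeta)=(\zeta+\ii)\chi(\zeta)\bar\chi(-\zeta)/(2k)$ obeys}
\begin{equation}\label{pos}
F(\zeta)+F(\alpha/\zeta)=|\chi(\infty)|^2,
\end{equation}
\emph{and both terms are nonnegative when $z>0$.}
\end{quote}

\emph{Proof.} Multiplying the first condition by the conjugate of the second gives $s^{2N}kF(p)\in\ON$. Since $k$ is odd in $s$, the principal part of $F(p)$ is odd. The left side of (\ref{pos}) is therefore regular at $\sqrt\alpha$, and also at $-\sqrt\alpha$ because $\bar F(-\zeta)=F(\zeta)$. It has no other poles, and $F(0)=0$. This proves (\ref{pos}).

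For $z>0$, both $\zeta$ and $\alpha/\zeta$ are imaginary, so $\chi(\zeta)\bar\chi(-\zeta)=|\chi(\zeta)|^2$. The two values of $(\zeta+\ii)/(2k)$ are real, with sum $1$ and product $z/|z-z_-|^2$. Hence they are positive. In particular, $\chi(\infty)=0$ forces $\chi=0$.

Now let $\beta_j(\zeta)=[s'^{\,2j-1}](\alpha-\ii q)e^{\bar\xi(s')}/(\zeta+q)$. By the residue theorem, $\beta_j(-p)$ equals $-(\alpha-\ii p)e^{\bar\xi(s)}/(ps^{2j})$ plus a regular function of $s$. Also, $(p-\ii)(\alpha-\ii p)/p$ is even in $s$ and nonzero at $s=0$. So the second condition in (\ref{cond}) says that $\chi=c_0+\sum_{j=1}^Nc_j\beta_j$.

The first condition is then a linear system for $c_1,\dots,c_N$ with determinant $\tau(\infty)=f^*$. This determinant is nonzero, since $c_0=0$ forces $\chi=0$. Finally,
\begin{equation*}
\frac{\zeta-p}{(p+q)(\zeta+q)}=\frac1{p+q}-\frac1{\zeta+q},
\end{equation*}
and the formula for a rank-one change of a determinant gives $\chi=c_0\tau(\zeta)/\tau(\infty)$. $\Box$

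By \cite{YCY}, (\ref{uform}) solves (\ref{GDNLS}), and Lemma 1 shows that it is smooth. The Cauchy-Binet expansion in Sec.~III of \cite{YCY} shows, as in \cite{OY}, that $f$ and $g$ are polynomials up to constant phases and a common positive exponential. Its term with indices $0,1,\dots,N-1$ gives both the same part of top degree, $C|x+2(\alpha-1)t+2\ii\sqrt\alpha\,t|^{N(N+1)}$. Thus $|u|-1$ and $\nabla(u/u_0)$ are $O((|x|+|t|)^{-1})$. This proves Theorem 2 for $\alpha>0$.

\subsection{The marginal background}\label{sec:marg}
For $\alpha=0$, put $\omega=z+1$, $k=-\ii\omega/2$ and
\begin{equation}\label{E}
E_0=(1-\omega)^{1/2}\exp\Big(-\ii\sum_{r=1}^{2N}b_r\omega^r\Big),\qquad
E=e^{2k(x+ct)}E_0=e^{-\ii(X\omega+t\omega^2)}E_0.
\end{equation}
The Taylor coefficients of $E$ through order $2N$ are $S_j(\mathbf{y}^-)$. Consider the Pad\'e problem
\begin{equation}\label{Pade}
P_-\equiv EP_+\pmod{\omega^{2N+1}},\qquad P_\pm=p_\pm\omega^N+\mbox{lower powers}.
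\end{equation}
Since $E\bar E=-z$, a comparison of degrees gives
\begin{equation}\label{pos0}
zP_+\bar P_++P_-\bar P_-=|p_+|^2\omega^{2N+1}.
\end{equation}
Taking $z>0$, we see that $p_+=0$ forces $P_\pm=0$. So the solution of (\ref{Pade}) is unique up to a factor, and $\det_{1\le i,j\le N}S_{N+1+i-j}(\mathbf{y}^-)\ne0$. By the dual Jacobi-Trudi identity \cite{Macdonald}, this determinant equals the determinant of type (\ref{marg}) formed from $1/E$, which is $f^*$. Hence $f\ne0$. Cramer's rule gives
\begin{equation}\label{Cramer}
p_+:p_-:P_-(1)=(-1)^Nf^*:g:f.
\end{equation}
For the last entry, note that the partial sums of the coefficients of $E$ are the coefficients $S_j(\mathbf{y}^+)$ of $E/(1-\omega)$, and add successive rows.

\emph{The equation.} Normalize $P_-(1)=e^{-\ii(x-t)/2}$, so that $|p_+|=1$ by (\ref{pos0}), and set
\begin{equation*}
\Psi=\begin{pmatrix}\lambda P_+&P_-\\ \bar P_-&-\lambda\bar P_+\end{pmatrix}e^{k(x+ct)\sigma_3},\qquad \det\Psi=-\omega^{2N+1}.
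\end{equation*}
Both rows satisfy $\lambda\Psi_{j2}\equiv E_0\Psi_{j1}$ modulo $\omega^{2N+1}$, and so do the rows of $\Psi_x$ and $\Psi_t$. Therefore $U=\Psi_x\Psi^{-1}$ and $V=\Psi_t\Psi^{-1}$ are polynomials in $\lambda$. They vanish at $\lambda=0$, where $\Psi$ is constant.

At infinity, $U=-\frac\ii2zG+O(1)$ and $V=-\frac\ii2z^2G+O(1)$, where $G=\Psi\sigma_3\Psi^{-1}=\sigma_3+\sum_{j\ge1}G_j\lambda^{-j}$. The matrices $G_j$ are Hermitian, diagonal for even $j$ and off-diagonal for odd $j$. One finds $G_1=2\ii Q$ with $v=-\ii p_+p_-$. The relation $G^2=I$ gives $G_2=-2|v|^2\sigma_3$, and $G_x=[U,G]$ gives $-\frac\ii2G_3=\ii\sigma_3Q_x-2|v|^2Q$. So $(U,V)$ is the pair (\ref{Lax}), and $v=Cv_0f^*g/f^2$ solves (\ref{KN}).

\emph{The gauge factor.} Suppose that a solution of (\ref{Lax}) has an expansion $\lambda\psi_2/\psi_1=-\ii v^*+w_1/z+\cdots$ at infinity. The $x$-equation gives $w_1=-v_x^*+\ii|v|^2v^*$, and then
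\begin{equation}\label{dlog}
d\ln\psi_1=-\tfrac\ii2(z\,dx+z^2dt)-\ii\,dM+O(1/z).
\end{equation}
For the first column of $\Psi$, this yields $M=x-t+2\arg f$ up to a constant. Thus (\ref{uform}) solves (\ref{GDNLS}) for every $\gamma$.

\emph{Localization.} Suppose that (\ref{H}) vanishes at a real point $(X,t)\ne(0,0)$. By the same duality, (\ref{Pade}) with $E$ replaced by $E_1=e^{-\ii(X\omega+t\omega^2)}$ has a nonzero solution with $\deg P_+<N$. Since $E_1\bar E_1=1$, we get $P_-\bar P_-=P_+\bar P_+$, so $\deg P_-=\deg P_+$. The polynomial
\begin{equation*}
P_-'P_+-P_-P_+'+\ii(X+2t\omega)P_+P_-
\end{equation*}
has degree less than $2N$ and is $O(\omega^{2N})$, so it vanishes. This makes $E_1$ rational, which is false.

By homogeneity, $|H|\ge C(|X|+|t|^{1/2})^{N(N+1)}$. Since $f-H$, $g-H$ and the derivatives of $f$ and $g$ have lower weight, the estimate in Theorem 2 follows. It gives $\En(t)=O(|t|^{-1/2})$, and Theorem 2 is proved.

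\subsection{The maximal amplitude}
Put $n=2N+1$ and $D(\lambda)=[(\lambda-\ii)^2-\alpha]^n$. Normalize $\chi(\infty)=1$ or $p_+=1$, and set
\begin{equation*}
B(\lambda)=2\lambda(z-z_-)^{2N}\chi(\zeta)\chi(\alpha/\zeta)\quad(\alpha>0),\qquad B(\lambda)=2\lambda P_+P_-\quad(\alpha=0).
\end{equation*}
This is a polynomial of degree at most $2n-1$, and its coefficient of $\lambda^{2n-1}$ has modulus $2|u|$. Let $F_1,F_2$ be the two terms on the left of (\ref{pos}) or (\ref{pos0}), divided by their sum. For real $\lambda$,
\begin{equation}\label{BD}
|B/D|^2=4F_1F_2\le1.
\end{equation}
The maximum principle gives $|B|<|D|$ in the open lower half-plane. Thus, if $|\nu|=1$, all roots of $D-\nu B$ have nonnegative imaginary part. For a suitable $\nu$ their sum is $2\ii(n-|u|)$. Hence $|u|\le n$.

Suppose that $|u(0,0)|=n$. Then these roots are real, so $\im(\nu B)=\im D$ on the real line. At the $2n$ real zeros of $\re D$, (\ref{BD}) forces $\re(\nu B)=0$. Therefore $\nu B=\ii\,\im D$, whose zeros are real and simple.

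Equation (\ref{BD}) now determines $F_1$ and $F_2$, because they are analytic for $z>0$, have sum one, and have known limits $1$ and $0$ as $z\to+\infty$. All zeros of $\chi$, or of $P_\pm$, lie over $z>0$, so they can be read off from $F_1$ and $F_2$. Then (\ref{cond}) or (\ref{Pade}) determines the parameters. So at most one set of parameters gives equality at the origin.

It remains to evaluate $|u(0,0)|$ when the parameters vanish. For $\alpha=0$ we have $E=\mu\equiv(1-\omega)^{1/2}$. The polynomials defined by $P_-\pm\mu P_+=(1\pm\mu)^n$ solve (\ref{Pade}), and $p_-/p_+=n$. For $\alpha>0$, take
\begin{equation*}
\chi(\zeta)=\frac{(1+\beta)^n+(1-\beta)^n}{2}\,\frac{\zeta^N(\zeta+\ii)^N}{(\zeta+\sqrt\alpha)^{2N}},\qquad
\beta^2=\frac{z}{(\zeta+\ii)^2}=\frac{\ii(\zeta-\ii\alpha)}{\zeta(\zeta+\ii)}.
\end{equation*}
The only pole of this rational function is $-\sqrt\alpha$. Near $\pm\sqrt\alpha$ we may take $\beta=1+O(s)$, and then $\beta(\alpha/\zeta)=1/\beta(\zeta)$. So $(1-\beta)^n=O(s^n)$, while $(1+\beta)^n$ is $(\zeta+\ii)^{-n/2}$ times an even function of $s$. The factor $\zeta^N/(\zeta+\sqrt\alpha)^{2N}$ is also even. Hence (\ref{cond}) holds with $e^\xi=(p+\ii)^{1/2}$. Since $\chi(\infty)=1$ and $\chi(0)=n$, Theorem 3 is proved.

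\section{Derivation of rationality from localization}\label{sec:rational}
Let $v$ be a localized solution of (\ref{KN}). We attach to it a matrix $R(x,t,\lambda)$ that is analytic off the spectrum of the background. Condition (\ref{B}) will let us continue $R$ across that spectrum, and condition (\ref{A}) will exclude essential singularities at the branch points. The outcome is the following.

\begin{quote}
\textbf{Proposition 1.} \emph{The matrix $R$ defined below is rational in $\lambda$. Its finite poles lie at zeros of $k$, and there are none if $\alpha<0$. Moreover,}
\begin{equation}\label{Rnorm}
R=-\tfrac\ii2z\sigma_3+\lambda Q+O(1)\quad(\lambda\to\infty),\qquad R|_{\lambda=0}=\tfrac\ii2\kappa_0\sigma_3.
\end{equation}
\end{quote}

\subsection{Eigenfunctions off the spectrum}
Let $\Omega=\{x^2+t^2>L_0^2\}$, where $L_0$ is large and will be increased when needed. In $\Omega$ write $v=Ae^{\ii\theta}$ and $\kappa=-\theta_x$. We call $e^{-\ii\theta\sigma_3/2}\psi$ the \emph{polar form} of $\psi$; it is defined up to a sign. By (\ref{A}), its Lax matrices tend to $U_0$ and $cU_0$ at infinity. The first of them is
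\begin{equation}\label{polar}
U_0+\tfrac\ii2(\kappa-\kappa_0)\sigma_3+\lambda(A-1)J.
\end{equation}
We also use $\phi=T^{-1}e^{-\ii\theta\sigma_3/2}\psi$, where $T(\lambda)$ is locally analytic, $\det T=1$ and $T^{-1}U_0T=k\sigma_3$.

Let $\Sigma$ be the set of $\lambda$ for which $k=0$, or $z$ is real and $k^2<0$. Off $\Sigma$, the linear form $\re[k(x+ct)]$ is not identically zero.

\begin{quote}
\textbf{Lemma 2.} \emph{For $\lambda\notin\Sigma$ and either choice of $k$, there is a solution of (\ref{Lax}), unique up to a factor, for which $\phi_2/\phi_1\to0$ as $x^2+t^2\to\infty$. Its span $\ell(\lambda,k)$ is analytic in $\lambda$, and the convergence is locally uniform in $\lambda$.}
\end{quote}

\emph{Proof.} Choose a direction $\mathbf{e}=(e_x,e_t)$ with $h=\re[k(e_x+ce_t)]>0$. Along it, $w=\phi_2/\phi_1$ satisfies a Riccati equation $w'=-2k(e_x+ce_t)w+O(\varepsilon)(1+|w|^2)$, where $\varepsilon\to0$ at infinity. On a backward half-line far from the origin, the contraction principle gives a unique solution with $|w|\le1$. It is analytic in $\lambda$, and at a point $\mathbf{r}$ of the half-line
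\begin{equation}\label{wbound}
|w(\mathbf{r})|\le C\int_0^\infty e^{-2hl}\,\varepsilon(\mathbf{r}-l\mathbf{e})\,dl.
\end{equation}
The corresponding $\psi$ decays along the half-line. Constancy of the Wronskian makes it the only such solution up to a factor.

Since $U$ and $V$ are bounded, the same $\psi$ decays along every parallel half-line. So (\ref{wbound}) gives $w\to0$ at infinity outside one forward half-strip. Transfer matrices across that half-strip are asymptotically diagonal, and hence $w\to0$ there too. Conversely, a solution with $w\to0$ decays along the half-line, which gives uniqueness. $\Box$

The lines $\ell(\lambda,k)$ and $\ell(\lambda,-k)$ have different limits and so are distinct. Let $R(x,t,\lambda)$ act as $\pm k$ on the values at $(x,t)$ of the solutions in $\ell(\lambda,\pm k)$. Then $R$ is single-valued and analytic off $\Sigma$, its polar form tends to $U_0$ at infinity, and
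\begin{equation}\label{Req}
R^2=k^2I,\qquad R_x=[U,R],\qquad R_t=[V,R].
\end{equation}
Transfer matrices are entire in $\lambda$. So analyticity of $R$ at a finite $\lambda$, or the order of a pole there, can be checked at any one point $(x,t)$.

The maps $\psi\to\sigma_3\psi$ and $\psi\to J\psi^*$ send $\ell(\lambda,k)$ to $\ell(-\lambda,k)$ and $\ell(\lambda^*,k^*)$. Thus
\begin{equation}\label{sym}
R(-\lambda)=\sigma_3R(\lambda)\sigma_3,\qquad R(\lambda^*)=-R(\lambda)^\dagger.
\end{equation}
Below, $\phi^\pm$ come from $\ell(\lambda,\pm k)$ with the same $T$. We write $w_+=\phi_2^+/\phi_1^+$, $w_-=\phi^-_1/\phi^-_2$ and $W=\det(\phi^+,\phi^-)$.

\subsection{A sum rule}
Fix a large $t$ with $\En(t)<\infty$, and let $\varepsilon=|A-1|+|\kappa-\kappa_0|$, so that $\int\varepsilon^2dx\le C\En(t)$. Write $\phi_x=\cU\phi$. Taking the trace of (\ref{polar}) against $U_0/(2k)$ gives
\begin{equation}\label{U11}
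\cU_{11}=\tilde k+\frac{z}{2k}(A-1)^2,\qquad
\tilde k\equiv k+\frac{z-\kappa_0}{4k}(\kappa-\kappa_0)-\frac z{2k}(A^2-1).
\end{equation}

\begin{quote}
\textbf{Lemma 3.} \emph{If $\re k>0$, then}
\begin{equation}\label{sum}
\lim_{L\to\infty}|\phi^+(-L,t)|\,|\phi^-(L,t)|\,\exp\int_{-L}^L\re\tilde k\,dx=|W|.
\end{equation}
\end{quote}

\emph{Proof.} Let $\Delta_L(t)=\ln|\phi_1^+(L,t)/\phi_1^+(-L,t)|-\int_{-L}^L\re\tilde k\,dx$. By Lemma 2, $\partial_t\ln|\phi_1^+|\to\re(kc)$ as $x\to\pm\infty$. Also, $\kappa$ and $A^2$ are conserved densities whose fluxes have limits at infinity. Hence $\Delta_L(t)-\Delta_L(t')\to0$ as $L\to\infty$, for each $t'>t$.

For large $t'$, (\ref{wbound}) and Young's inequality give $\int|w_+|^2dx\le C\En(t')$, with $C$ depending on $\lambda$. Since $\partial_x\ln\phi_1^+=\cU_{11}+\cU_{12}w_+$, it follows that $|\Delta_L(t')|\le C\En(t')$. Letting $t'\to\infty$ shows that $\Delta_L(t)\to0$. Finally, $|\phi^+(L,t)||\phi^-(L,t)|\to|W|$ by Lemma 2. $\Box$

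Suppose now that the Hermitian part of $\cU-k\sigma_3$ is $O(\eta\varepsilon)$ for some $\eta=\eta(\lambda)$. The Hermitian part of $\cU$ has eigenvalues $\pm\Lambda$, where
\begin{equation*}
0\le\Lambda\le\frac{\Lambda^2+(\re k)^2}{2\,\re k}\le\re\cU_{11}+\frac{C\eta^2\varepsilon^2}{\re k}.
\end{equation*}
We integrate $|\partial_x\ln|\phi||\le\Lambda$ over $[-L,0]$ for $\phi^+$ and over $[0,L]$ for $\phi^-$. With (\ref{U11}) and (\ref{sum}), this gives at $(0,t)$
\begin{equation}\label{key}
0\le\ln\frac{|\phi^+||\phi^-|}{|W|}\le C\,\En(t)\left(\left|\re\frac zk\right|+\frac{\eta^2}{|\re k|}\right).
\end{equation}
The case $\re k<0$ is included by exchanging $k$ and $-k$. Where $T$ is bounded, $\|R/k\|\le C|\phi^+||\phi^-|/|W|$.

\subsection{Continuation across the spectrum}
\begin{quote}
\textbf{Lemma 4.} \emph{The matrix $R/k$ is analytic at every real $\lambda_1$ with $dk/d\lambda\ne0$, and at every nonzero imaginary $\lambda_1$ with $k^2<0$ and $dk/d\lambda\ne0$. At the latter points, nonzero solutions in $\ell(\lambda_1,\pm k)$ have $|\psi_1|\ne|\psi_2|$.}
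\end{quote}

\emph{Proof.} Let $\lambda_1$ be real. Choose $T$ unitary on the real axis; this is also possible when $\alpha=-1$ and $\lambda_1=0$, where $U_0/k$ is still analytic. Then we may take $\eta=|\im\lambda|$. Moreover, $|\re k|\ge C\eta$ and $\re(z/k)=O(\eta)$, so the right side of (\ref{key}) is $O(\eta)$. Thus $\phi^+$ and $\phi^-$ become orthogonal, uniformly as $\eta\to0$. It follows that $R/k$ is bounded and that its anti-Hermitian part tends to zero. The Schwarz reflection principle and (\ref{sym}) give the claim.

Let $\lambda_1$ be imaginary. Choose $k$ and $T$ so that $T\in SU(1,1)$ on the imaginary axis. Put $\eta=|\re\lambda|$, and work on the side of the axis where $\re k\ge C\eta>0$. Now $\re(\cU_{11}-k)$ and $\cU_{12}-\cU_{21}^*$ are $O(\eta\varepsilon)$. For large $t$, the form $\langle\phi\rangle=|\phi_1|^2-|\phi_2|^2$ is therefore strictly increasing:
\begin{equation}\label{mono}
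\partial_x\langle\phi\rangle=2|\phi|^2\re\cU_{11}+2\,\re[(\cU_{12}-\cU_{21}^*)\phi_2\phi_1^*]
\ge2\left(\re\cU_{11}-C\eta\varepsilon^2\right)|\langle\phi\rangle|.
\end{equation}
Here we used $a|\phi|^2-2b|\phi_1\phi_2|\ge\sqrt{a^2-b^2}\,|\langle\phi\rangle|$ for $a\ge b\ge0$. As $\phi^\pm$ decays at $x=\mp\infty$, we have $\langle\phi^+\rangle>0>\langle\phi^-\rangle$, that is, $|w_\pm|<1$. Integrating (\ref{mono}) as before and using (\ref{sum}) gives
\begin{equation*}
1-\frac{|w_+-w_-^*|^2}{|1-w_+w_-|^2}=\frac{|\langle\phi^+\rangle\langle\phi^-\rangle|}{|W|^2}\ge e^{-C\eta}.
\end{equation*}
So $w_+-w_-^*\to0$ at the axis. By symmetry, $w_+(-\lambda^*)=w_-(\lambda)^*$. Reflection applied to $w_+\pm w_-$ shows that $w_\pm$ are analytic near $\lambda_1$, and the maximum principle gives $|w_\pm|<1$ there. Both claims follow. $\Box$

\subsection{Critical points and infinity}
Apart from zeros of $k$, Lemma 4 leaves the points $z=\infty$, $z=0$ (if $\alpha\ne-1$) and $z_c=\alpha-1$ (if $\alpha>0$). We show that $R/k$ is bounded near each of them.

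We use Domar's form of the log-log theorem \cite{Domar}. It states that subharmonic functions in a rectangle which lie below a function $m$ of one coordinate, with $\int\ln^+m<\infty$, are uniformly bounded above on compact subsets. In the variable $\ln Z$, it has the following consequence.
\begin{quote}
(L) If $h$ is subharmonic for $\varrho/2<|Z|<2\varrho$ and $h\le K|Z|^2/|\im Z^2|$ there, with $K>0$, then $h\le CK$ on $|Z|=\varrho$, where $C$ is absolute.
\end{quote}
From (\ref{k}) we also have $|\re k|\ge|\im z|\,|\re(z-z_c)|/(4|k|)$.

\emph{Case 1: $z=\infty$; $z=0$ with $\alpha\ne\pm1$; and $z_c$ with $\alpha>1$.} Near infinity, $T$ is bounded and we take $\eta=|\lambda|$ in (\ref{key}). Near the other points we take $\eta=|\im\lambda|$. This bounds $\ln\|R/k\|$ by $C|z|/|\im z|$ near $\infty$ and $0$, and by $C|z-z_c|/|\re(z-z_c)|$ near $z_c$. So (L) gives boundedness.

\emph{Case 2: $z_c$ with $0<\alpha<1$.} Here $\lambda$ is imaginary and $d(kc)/dz\ne0$. The computation in (\ref{mono}) therefore applies to the $t$-equation on a distant vertical line. It gives $|w_\pm|<1$ off the imaginary axis. So $w_\pm$ have removable singularities, and $|w_\pm|<1$ at $z_c$ as well.

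\emph{Case 3: $\alpha=1$, where $z_c=0$.} Now (\ref{key}) and (L) give $\ln\|R(0,t,\lambda)\|\le C+C\En(t)/|z|$. Since $t$ may be taken arbitrarily large, $\ln\|R\|\le o(1/|z|)$ at each fixed $(x,t)$. By the Phragm\'en-Lindel\"of principle in the variable $1/z$, it suffices to bound $R$ for $z=\pm\ii\delta$ as $\delta\to0^+$. There $k$ is imaginary, and we choose its sign so that the real number $kc$ is $\delta(1+o(1))$.

Work in the half-plane $x\ge L_1=L_0+1$. In the definition of $\phi$, replace $\theta$ by its average $\tilde\theta$ over $[x-\frac12,x+\frac12]$. Equation (\ref{KN}) gives
\begin{equation*}
\theta_t=(\ln A)_{xx}+[(\ln A)_x]^2-\kappa^2+2A^2\kappa .
\end{equation*}
Hence $\theta-\tilde\theta$, and the deviations of $\tilde\theta_x$ and $\tilde\theta_t$ from their background values, are bounded and have $L^2_x$ norms $O(\En^{1/2})$. Since $U_0$ is diagonal up to $O(\lambda)$, the Lax pair takes the form
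\begin{equation*}
d\phi=\left[(kc\,dt+\ii\varpi)\sigma_3+O(\delta^{1/2}\tilde\varepsilon)\right]\phi .
\end{equation*}
Here $\varpi$ is a real one-form, $\tilde\varepsilon$ is bounded, and $\|\tilde\varepsilon(\cdot,t)\|_{L^2}\to0$ as $|t|\to\infty$.

For integers $j$, let $I_j=\{t:|\delta t-j|\le\frac12\}$. By the Cauchy-Schwarz inequality, the mean of $\delta^{1/2}\int_{I_j}\tilde\varepsilon\,dt$ over $L_1\le x\le L_1+1/\delta$ tends to zero with $\delta$, uniformly in $j$. Choose $x_j$ where this quantity is at most its mean. Join the vertical segments $\{x_j\}\times I_j$ by horizontal ones into a staircase. On the horizontal segments $|t|\ge1/(2\delta)$, so $\delta^{1/2}\int\tilde\varepsilon\,dx=o(1)$ as well.

The transfer matrix of each step is thus within $o(1)$ of a diagonal matrix whose entries have moduli $e$ and $1/e$. Such matrices preserve $|w_+|\le\frac12$ upward and $|w_-|\le\frac12$ downward. Both inequalities hold far out by Lemma 2, so they hold at the ends of the step $j=0$. The transfer matrix from there to a fixed point $(L_1,t_1)$ with $\En(t_1)<\infty$ is bounded, as one sees by moving first vertically and then horizontally. Hence $R(L_1,t_1,\lambda)$ is bounded, as required.

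\subsection{Branch points for $\alpha>0$}
By (\ref{sym}), it suffices to treat $\lambda_+=\sqrt\alpha+\ii$, where $k$ is a local coordinate. We show that the map $k\mapsto\ell\in\mathbb{CP}^1$ has no essential singularity at $k=0$. Then $R$ is meromorphic at $\lambda_+$.

At a zero of the first component of a nonzero solution,
\begin{equation}\label{index}
d\psi_1=\lambda v\psi_2\,(dx+\tilde c\,dt),\qquad \tilde c=z-2|v|^2+\ii v_x/v,
\end{equation}
and $\tilde c\to c$ at infinity. For $\lambda$ near $\lambda_+$ we have $\im\tilde c>0$ in $\Omega$. So every zero of $\psi_1$ in $\Omega$ is nondegenerate and has index $+1$.

Let $\psi$ span $\ell(\lambda,k)$, with $\lambda\ne\lambda_+$ in the open first quadrant. By Lemma 2, $\psi_1$ and $\psi_2$ do not vanish near infinity. Their winding numbers on large circles are locally constant in $(\lambda,k)$, and hence constant on this connected double cover.

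To find them, take $z=\ii Y$ with $Y$ large. The $x$-equation then preserves $|\psi_2|<|\psi_1|$ forward and $|\psi_1|<|\psi_2|$ backward. So $\psi_1$ has no zeros in the plane on one sheet, and $\psi_2$ has none on the other. Both winding numbers are therefore zero. Since $v\psi_2/\psi_1$ has a nonzero limit at infinity, the winding number of $v$ is zero too.

It follows from (\ref{index}) that, for $\lambda$ near $\lambda_+$, $\psi_1$ has winding number at most zero on each centered circle in $\Omega$ that avoids its zeros. Suppose that $\ell$ has an essential singularity. By the Casorati-Weierstrass theorem, every solution at $\lambda_+$ is a locally uniform limit of solutions in $\ell(\lambda,k)$. The bound on winding numbers then holds for \emph{all} nonzero solutions at $\lambda_+$. In particular, their first components have finitely many zeros outside any centered circle in $\Omega$.

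Take solutions $\psi,\hat\psi$ at $\lambda_+$ with Wronskian one. The ratio $\Phi=\psi_1/\hat\psi_1$ takes each value finitely often near infinity, and
\begin{equation}\label{dev}
d\Phi=-\lambda_+v\,\hat\psi_1^{-2}\,(dx+\tilde c\,dt).
\end{equation}
Extend $\tilde c$ smoothly to the plane, with values in a compact subset of the upper half-plane. The Beltrami equation $Z_t=\tilde cZ_x$ is solved by an orientation-preserving diffeomorphism $Z:\mathbb{R}^2\to\mathbb{C}$ \cite{AIM}. By (\ref{dev}), $\Phi$ is meromorphic in $Z$ near infinity, and by Picard's theorem it is meromorphic at infinity.

After a change of the basis $\psi,\hat\psi$, we have $\Phi\sim CZ^{-m}$ with $m\ge1$. The function $Z_x$ has no zeros in the plane, so it has winding number zero. Hence $\hat\psi_1^2=-\lambda_+v/(\Phi'(Z)Z_x)$ has winding number $m+1>0$ on large circles. This is a contradiction.

\subsection{Branch points for $\alpha<0$}
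For $\alpha\le0$ the branch points are imaginary, and we put $\lambda=\ii\mu$. In terms of the polar form of $\psi$, let $y_1=-\ii(\psi_1-\psi_2)$ and $y_2=\psi_1+\psi_2$. Both Lax equations for $y$ are real for real $\mu$, and the first is
\begin{equation}\label{SL}
\partial_xy_1=r_+y_2,\qquad \partial_xy_2=-r_-y_1,\qquad r_\pm=\tfrac12(\mu^2+\kappa)\pm\mu A.
\end{equation}
On the background, $r_\pm=\frac12[(\mu\pm1)^2+\alpha]$.

Let $\alpha<0$. By (\ref{sym}) and Lemma 4, only the nonzero points $\mu_1=1\pm\sqrt{-\alpha}$ remain. With $\rho=e^{K(\mu-\mu_1)}$ and $K$ real,
\begin{equation*}
\partial_x\im(\rho y_1y_2^*)=\im(\rho r_+)|y_2|^2+|\rho|^2\,\im(r_-/\rho)|y_1|^2.
\end{equation*}
On the background at $\mu_1$, we have $\partial_\mu(r_-/\rho)=\mu_1-1\ne0$ and $r_+=2\mu_1\ne0$. Choose $K$ so that $\partial_\mu(\rho r_+)$ has the sign of $\mu_1-1$. Then $\im(\rho y_1y_2^*)$ is strictly monotone in $x$, for large $t$ and nonreal $\mu$ near $\mu_1$.

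The ratios $m_\pm=\rho y_1/y_2$ of the two decaying solutions therefore lie in opposite half-planes. In the basis $(\rho y_1,y_2)$, the off-diagonal entries of $R/k$ are $2/(m_+-m_-)$ and $2/(m_+^{-1}-m_-^{-1})$. Each maps a half-disc into a half-plane, and so is $O(1/|\im\mu|)$. Since $(R/k)^2=I$, the same bound holds for the diagonal entries. By (L), $|\mu-\mu_1|^{1/2}\|R\|$ is bounded. Hence the singularity of $R$ is removable.

\subsection{The branch point for $\alpha=0$}
Here the two branch points merge at $\mu=1$, and both preceding arguments fail. Take $k=-\frac\ii2(1-\mu^2)$. By Lemma 4, $\ell$ is analytic in a punctured disc about $\mu=1$. Suppose that it has an essential singularity.

Consider the solution $y(x,t,\mu)$ defined by $\psi(0,0)=(e^{\ii\beta},e^{-\ii\beta})^T$, with $\beta$ real. It is real for real $\mu$. By Picard's theorem, for almost every $\beta$ there are $\mu_j\to1$ such that $y(\cdot,\mu_j)$ lies in $\ell$. By the last claim of Lemma 4, the $\mu_j$ are not real. We reach a contradiction in three steps.

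\emph{Step 1: near infinity, the number of zeros of $y_1(\cdot,\mu_j)$ is bounded in $j$.} At a zero of $y_1$ in $\Omega$, we have $dy_1=r_+y_2(dx+\tilde c\,dt)$. Now $\tilde c(x,t,\mu)$ is the ratio of the $(1,2)$ entries of the two Lax matrices for $y$. It is real for real $\mu$ and tends to $-\mu^2-1$ at infinity. We may assume that $|\tilde c|\le3$ and $\re\tilde c_\mu\le-1$ for $\mu$ near $1$. So for nonreal $\mu$, all these zeros are nondegenerate and have the same index.

For solutions in $\ell$, Lemma 2 shows that the change of $\arg y_1$ around large circles is constant on each half-disc. By Sard's theorem, choose a centered circle $\Gamma\subset\Omega$ that is transversal to the nodal set of $y_1(\cdot,1)$ and avoids the zeros of all $y_1(\cdot,\mu_j)$. Then $\re y_1(\cdot,\mu_j)$ has a bounded number of zeros on $\Gamma$ for large $j$, so the change of $\arg y_1$ around $\Gamma$ is bounded. Hence $y_1(\cdot,\mu_j)$ has a bounded number of zeros outside $\Gamma$.

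\emph{Step 2: for almost every $\beta$, $y_1(x,0,1)\ne0$ for all large $|x|$.} Let $x=Y(t,a)$ solve $Y_t=-\tilde c(Y,t,1)$ with $Y(0,a)=a$. For large $|a|$, this curve stays outside any given disc. Put $\mathcal{J}=\partial Y/\partial a>0$. We claim that for almost every such $a$,
\begin{equation}\label{div}
\int_0^{\infty}\frac{dt}{\mathcal{J}}=\int_{-\infty}^0\frac{dt}{\mathcal{J}}=\infty .
\end{equation}
Otherwise, one of these integrals is uniformly bounded on a bounded set $\mathcal{S}$ of positive measure. Since $|\tilde c|\le3$, we have $\int_{\mathcal S}\mathcal{J}\,da\le C(1+|t|)$. The Cauchy-Schwarz inequality gives $\int_{\mathcal S}da/\mathcal{J}\ge|\mathcal S|^2/[C(1+|t|)]$, which is not integrable in $t$. This proves (\ref{div}).

The value of $\beta$ modulo $\pi$ for which $y_1(a,0,1)=0$ depends smoothly on $a$. So for almost every $\beta$, (\ref{div}) holds at all large zeros $a$ of $y_1(\cdot,0,1)$. Along the curve through such a zero, $y_1(\cdot,1)$ vanishes identically. Differentiating the equation of this nodal curve in $\mu$ shows that $\Xi=-\partial_\mu y_1/\partial_xy_1$ obeys
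\begin{equation*}
\frac{d\Xi}{dt}=-\tilde c_x\Xi-\tilde c_\mu,\qquad\mbox{so that}\qquad \frac{d}{dt}\frac{\Xi}{\mathcal J}=-\frac{\tilde c_\mu}{\mathcal J}\ge\frac1{\mathcal J}.
\end{equation*}
By (\ref{div}), $\Xi$ has a simple zero on the curve. This point is a nondegenerate zero of the real map $(y_1,\partial_\mu y_1)|_{\mu=1}$.

That map is the local $C^1$ limit of $(\re y_1,\im y_1/\im\mu_j)|_{\mu=\mu_j}$. So for large $j$, each such curve has its own nearby zero of $y_1(\cdot,\mu_j)$. By Step 1, there are only finitely many such curves outside $\Gamma$.

\emph{Step 3: the contradiction.} The Wronskian is constant, so at each end of the $x$-axis at most one solution, up to a factor, is square integrable. Choose $\beta$ so that, in addition, $y(\cdot,0,1)$ is square integrable at neither end. Since $\re k\ne0$ at $\mu_j$, we may assume that every $y(\cdot,0,\mu_j)$ decays exponentially as $x\to+\infty$; the other end is treated in the same way.

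Fix a large $x_0$. By Step 2, $w=y_2/y_1$ at $t=0$, $\mu=1$ solves $w_x=-r_--r_+w^2$ on all of $[x_0,\infty)$. It is therefore bounded there. So $y_1(\cdot,0,1)\notin L^2$, and by Fatou's lemma the functions $\varphi_j=y_1(\cdot,0,\mu_j)$ have norms $\|\varphi_j\|\to\infty$ in $L^2(x_0,\infty)$. Define
\begin{equation*}
\mathcal{F}_j(\mu)=\int_{x_0}^\infty\left(\frac{|\varphi_j'|^2}{r_+(x,\mu)}-r_-(x,\mu)|\varphi_j|^2\right)dx+\frac{y_2}{y_1}(x_0,0,\mu)\,|\varphi_j(x_0)|^2 .
\end{equation*}
Integration by parts gives $\mathcal{F}_j(\mu_j)=0$, and hence $\mathcal{F}_j(\mu_j^*)=0$. It also gives
\begin{equation*}
\mathcal{F}_j(1)=\int_{x_0}^\infty\frac{|\varphi_j'-r_+w\varphi_j|^2}{r_+}\,dx\ge0 .
\end{equation*}
So the second divided difference of $\mathcal{F}_j$ at $1,\mu_j,\mu_j^*$ is nonnegative.

On the other hand, $r_-$ is quadratic in $\mu$ with leading coefficient $\frac12$. So this divided difference is at most $-\frac12\|\varphi_j\|^2+C\|\varphi_j'\|^2+O(1)$. From $\re\mathcal{F}_j(\mu_j)=0$ we get
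\begin{equation*}
\|\varphi_j'\|^2\le C\sup_{x\ge x_0}|r_-(x,\mu_j)|\,\|\varphi_j\|^2+O(1).
\end{equation*}
The constants $C$ do not depend on $x_0$ or $j$, and the supremum is small when both are large. The divided difference therefore tends to $-\infty$, a contradiction. Thus $\ell(\lambda,k)$ is analytic at $\mu=1$. By symmetry so is $\ell(\lambda,-k)$, and $R$ is meromorphic there.

\subsection{Proof of Proposition 1}
We have shown that $R$ is rational, is $O(\lambda^2)$ at infinity, and has poles only as stated. Their orders do not depend on $(x,t)$, so the polar form of $R$ converges to $U_0$ coefficient by coefficient.

By (\ref{sym}), the coefficient of $\lambda^2$ at infinity and the value at $\lambda=0$ are diagonal. By (\ref{Req}) and continuity, they are constant, so they agree with those of $U_0$. The $\lambda^3$ term of $R_x=[U,R]$ shows that the coefficient of $\lambda$ is $Q$. This proves (\ref{Rnorm}). $\Box$

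\section{Identification of the rogue waves}\label{sec:identify}
We now complete the proof of Theorem 1. If $\alpha<0$, Proposition 1 gives $R=U+\frac\ii2\kappa_0\sigma_3$. Then (\ref{Req}) yields $|v|=1$ and $v_x=-\ii\kappa_0v$, and (\ref{KN}) gives $v=Cv_0$. This is part (c).

For $\alpha\ge0$, replace $\psi_2$ by $\lambda\psi_2$. The Lax pair and $R$ become functions of $z$, and the conjugation symmetry becomes $(\psi_1,\psi_2)\to(\bar\psi_2,-z\bar\psi_1)$. By (\ref{Rnorm}), the eigenlines of $R$ tend as $z\to\infty$ to $(1,-\ii v^*)$ where $k\sim-\ii z/2$, and to $(0,1)$ on the other sheet. At $z=0$ the eigenvalue $\ii\kappa_0/2$ has the eigenvector $(1,0)$, which is a constant solution of the Lax pair. For solutions $\psi^\pm$ in $\ell(\lambda,\pm k)$,
\begin{equation}\label{prod}
\psi_1^+\psi_1^-=-\frac{\det(\psi^+,\psi^-)}{2k}\,R_{12},\qquad R_{12}=v+O(1/z).
\end{equation}

\subsection{The unstable background}
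In the coordinate (\ref{unif}), the eigenline of $R$ at $x=t=0$ is a rational map $\ell(\zeta)$. The lines $\ell(\zeta)$ and $\ell(\alpha/\zeta)$ meet only at $\pm\sqrt\alpha$. Their order of contact at $\sqrt\alpha$ is odd, say $2N+1$. The symmetry acts on the curve by $\zeta\to-\alpha/\zeta^*$, so the order at $-\sqrt\alpha$ is the same.

Two maps of degree $d$ meet $2d$ times, so $\ell$ has degree $2N+1$. Hence $\ell$ is spanned by a rational vector $\mathbf{b}(\zeta)$ without zeros, with a pole of order $2N$ at $-\sqrt\alpha$, a simple pole at $0$, and no others. Let $\psi(\zeta)$ be the solution with $\psi=\mathbf{b}$ at $x=t=0$, and put $\chi=e^{-k(x+ct)}\psi_1$.

By (\ref{dlog}), $\chi(\infty)$ is finite and nonzero. Since $\det(\mathbf{b}(\zeta),\mathbf{b}(\alpha/\zeta))\sim C\zeta$ at infinity, (\ref{prod}) shows that $\chi(0)$ is finite and that $\chi(0)\chi(\infty)=Cv$. So $\chi$ is rational with its only pole at $-\sqrt\alpha$. At $\zeta=\ii\alpha$ the solution $\psi$ is constant, which gives $\chi(\ii\alpha)^2=Cv_0$. Together with (\ref{dlog}), these relations yield
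\begin{equation}\label{recon}
v=Cv_0\,\frac{\chi(0)\chi(\infty)}{\chi(\ii\alpha)^2},\qquad
e^{\ii[M-x-(2\alpha-1)t]}=C\,\frac{\chi(\ii\alpha)}{\chi(\infty)}.
\end{equation}

It remains to verify (\ref{cond}). By the order of contact, $\mathbf{b}(p)$ is a nonvanishing scalar series times a vector with entries in $\ON$. So we can choose $a_1,\dots,a_{2N-1}$ such that $e^{\xi_0}\mathbf{b}(p)$ has entries in $\ON$, where $\xi_0=\xi|_{x=t=0}$. Transfer matrices are even in $s$. Hence $e^{\xi_0}\psi_1(p)$ and $e^{\xi_0}\psi_2(p)$ lie in $\ON$ for all $(x,t)$. As $\xi-\xi_0-k(x+ct)$ is even in $s$, the first condition follows.

For the second, the symmetry shows that $\big(\bar\psi_2(-\alpha/\zeta),\,-z\bar\psi_1(-\alpha/\zeta)\big)$ also spans $\ell(\zeta)$. At $x=t=0$, this vector has a pole of order $2N$ at $\sqrt\alpha$, simple poles at $0$ and $\infty$, a simple zero at $-\ii$, and no other zeros or poles. Comparing it with $\mathbf{b}$ gives
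\begin{equation*}
\psi_1(\zeta)=\frac{C}{\zeta+\ii}\left(\frac{\zeta-\sqrt\alpha}{\zeta+\sqrt\alpha}\right)^{2N}\bar\psi_2(-\alpha/\zeta).
\end{equation*}
At $\zeta=-p$, the middle factor is $\coth^{2N}(s/2)$, and the last factor lies in $e^{-\bar\xi_0(-s)}\ON=e^{\bar\xi_0(s)}\ON$. Also, $k(x+ct)$ at $-p$ is minus the conjugate series of $k(x+ct)$ at $p$. This gives the second condition in (\ref{cond}).

By Lemma 1, $\chi$ is a multiple of $\tau(\zeta)$. So (\ref{recon}) gives (\ref{uform}) up to a constant factor, which has modulus one by (\ref{A}). Part (a) is proved.

\subsection{The marginal background}
Let the eigenline for $k=-\ii\omega/2$ at $x=t=0$ be spanned by coprime polynomials $\mathbf{b}=(B_1,B_2)$ in $\omega$. Its limit at infinity shows that $N\equiv\deg B_1\ge\deg B_2$, and (\ref{Rnorm}) shows that $B_2\ne0$ at $z=0$. So $\tilde{\mathbf{b}}=(\bar B_2,-z\bar B_1)$ has no zeros and spans the other eigenline.

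The determinant $\det(\mathbf{b},\tilde{\mathbf{b}})=-zB_1\bar B_1-B_2\bar B_2$ has degree $2N+1$ and vanishes only at $\omega=0$. Therefore $\tilde{\mathbf{b}}\equiv E_0\mathbf{b}$ modulo $\omega^{2N+1}$, for some invertible series $E_0$. Applying the symmetry twice gives $E_0\bar E_0\equiv-z$. After multiplying $\mathbf{b}$ by a constant phase, $E_0$ thus has the form (\ref{E}) with real $b_r$.

Let $\psi^\pm$ be the solutions with initial values $\mathbf{b}$ and $\tilde{\mathbf{b}}$, and put $P_\pm=e^{\mp k(x+ct)}\psi_1^\pm$. These functions are entire in $\omega$. By (\ref{dlog}), $P_+$ is a polynomial of degree exactly $N$. By (\ref{prod}), $P_-$ is a polynomial of degree at most $N$, and $p_+p_-=Cv$. So $P_\pm$ solve (\ref{Pade}).

At $z=0$ the solution $\psi^-$ is constant, and hence $P_-(1)^2=Cv_0$. With (\ref{Cramer}), we obtain $v=Cv_0f^*g/f^2$, and $|C|=1$ by (\ref{A}). The gauge factor was found in Sec.~\ref{sec:marg}. This proves part (b), and Theorem 1 with it.

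\section{Conclusions and Discussions}
We have classified the solutions of the GDNLS equations that are localized on a plane wave in the sense of (\ref{A}) and (\ref{B}). Nontrivial ones exist if and only if $\alpha\ge0$, which is the closure of the instability region. For $\alpha>0$ they are the solutions of Yang, Chen and Yang, whose rationality is thus a consequence of localization. For $\alpha=0$ they come from diagonal Pad\'e approximants and spread on the scale $|x-2t|\sim|t|^{1/2}$. In both cases, the sharp amplitude bound at order $N$ is $2N+1$.

The two hypotheses play separate roles. The arguments at the branch points use only (\ref{A}), once $R$ has been continued across the spectrum. Condition (\ref{B}) serves to remove radiation. We have not classified solutions that approach the background pointwise while carrying radiation of positive energy.

\begin{thebibliography}{99}
\bibitem{Peregrine} Peregrine D H 1983 Water waves, nonlinear Schr\"odinger equations and their solutions, J. Aust. Math. Soc. B 25, 16-43.
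\bibitem{OY} Ohta Y and Yang J 2012 General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468, 1716-1740.
\bibitem{Baronio} Baronio F, Conforti M, Degasperis A, Lombardo S, Onorato M and Wabnitz S 2014 Vector rogue waves and baseband modulation instability in the defocusing regime, Phys. Rev. Lett. 113, 034101.
\bibitem{Kundu} Kundu A 1984 Landau-Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, J. Math. Phys. 25, 3433-3438.
\bibitem{CC} Clarkson P A and Cosgrove C M 1987 Painlev\'e analysis of the nonlinear Schr\"odinger family of equations, J. Phys. A 20, 2003-2024.
\bibitem{XHW} Xu S W, He J S and Wang L H 2011 The Darboux transformation of the derivative nonlinear Schr\"odinger equation, J. Phys. A 44, 305203.
\bibitem{GLL} Guo B L, Ling L M and Liu Q P 2013 High-order solutions and generalized Darboux transformations of derivative nonlinear Schr\"odinger equations, Stud. Appl. Math. 130, 317-344.
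\bibitem{Chen2019} Chen S, Zhou Y, Bu L, Baronio F, Soto-Crespo J M and Mihalache D 2019 Super chirped rogue waves in optical fibers, Opt. Express 27, 11370-11384.
\bibitem{YCY} Yang B, Chen J and Yang J 2019 Rogue waves in the generalized derivative nonlinear Schr\"odinger equations, arXiv:1912.05589.
\bibitem{YY} Yang B and Yang J 2021 Universal rogue wave patterns associated with the Yablonskii-Vorob'ev polynomial hierarchy, Physica D 425, 132958.
\bibitem{LinLing} Lin H and Ling L 2024 Rogue wave pattern of multi-component derivative nonlinear Schr\"odinger equations, Chaos 34, 043126.
\bibitem{CP} Chen J and Pelinovsky D E 2021 Rogue waves on the background of periodic standing waves in the derivative nonlinear Schr\"odinger equation, Phys. Rev. E 103, 062206.
\bibitem{DK} Deift P and Killip R 1999 On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, Commun. Math. Phys. 203, 341-347.
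\bibitem{SW} Segal G and Wilson G 1985 Loop groups and equations of KdV type, Publ. Math. IH\'ES 61, 5-65.
\bibitem{BT} Bertola M and Tovbis A 2017 Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Commun. Math. Phys. 354, 525-547.
\bibitem{Wright} Wright O C 2020 Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schr\"odinger equation, Stud. Appl. Math. 144.
\bibitem{KN} Kaup D J and Newell A C 1978 An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19, 798-801.
\bibitem{Clarkson} Clarkson P A 2003 The fourth Painlev\'e equation and associated special polynomials, J. Math. Phys. 44, 5350-5374.
\bibitem{Macdonald} Macdonald I G 1995 \emph{Symmetric Functions and Hall Polynomials} (2nd edition) (Oxford University Press, Oxford), Chapter I.
\bibitem{Domar} Domar Y 1957 On the existence of a largest subharmonic minorant of a given function, Ark. Mat. 3, 429-440.
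\bibitem{AIM} Astala K, Iwaniec T and Martin G 2009 \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane} (Princeton University Press, Princeton), Chapter 5.
\end{thebibliography}
\end{document}
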